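\documentclass[a4paper, 10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1: }}{\nopagebreak\hfill$\Box$\par\medskip}
\newcommand{\noproof}{\hfill$\Box$}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[theorem]{Definition}
}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Cmax}{C^\ast_{\mathrm{max}}}
\newcommand{\pt}{\mathrm{point}}
\newcommand{\Cr}{\widetilde{C}}

\begin{document}

\title{Families of objects in $C^\ast$-categories\\ and the analytic assembly map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}
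We give a short proof of Mitchener's theorem that the Weiss--Williams assembly map for the $K$-theory of the $C^\ast$-category of the fundamental groupoid is the analytic assembly map. The Yoneda lemma reduces the theorem to one equation between $K_0$-classes, which we check by viewing the Mishchenko bundle as an object of a $C^\ast$-category. The real and complex cases are treated together.

\medskip
\noindent Keywords: Assembly map, $C^\ast$-category, Mishchenko bundle

\noindent AMS 2020 Mathematics Subject Classification: 19K35, 46L80, 55P42

\tableofcontents

\section{Introduction}

An assembly map can be given by a formula or singled out by a universal property, and it is seldom obvious that the two descriptions agree. The universal property is due to Weiss and Williams \cite{WW}.

Let $F$ be a homotopy-invariant functor from spaces to spectra.\footnote{All spaces are assumed to be homotopy equivalent to $CW$-complexes.} Suppose that $F^\%$ is a homotopy-invariant functor which is {\em strongly excisive}: it preserves homotopy pushouts and arbitrary coproducts, so that $\pi_\ast F^\%$ is an additive homology theory. A natural map $\alpha\colon F^\%\to F$ is an {\em assembly map} if it is a stable equivalence on the one-point space.

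\begin{theorem}[Weiss--Williams]\label{ww}
Every homotopy-invariant functor $F$ has an assembly map, and any two are joined by a chain of natural stable equivalences over $F$.
\noproof
\end{theorem}

The formula that concerns us is Kasparov's \cite{Kas2}. For a path-connected space $X$, the slant product with the Mishchenko bundle defines the {\em analytic assembly map}
$$\beta_\ast\colon K_\ast(X)\to K_\ast(\Cmax\pi_1(X,x_0))$$
on analytic $K$-homology with compact supports. Its target involves a basepoint. Following \cite{DL,M3}, we remove the basepoint by using the fundamental groupoid $\pi(X)$ and its maximal $C^\ast$-category. The functor
$$F(X)=\K\,\Cmax\pi(X)$$
is homotopy-invariant, and for path-connected $X$ its homotopy groups are the target of $\beta_\ast$. Our aim is a simple proof of the main theorem of Mitchener's article \cite{M3}.

\begin{theorem}\label{main}
Work over either the real or the complex numbers, and let $\alpha\colon F^\%(X)\to\K\,\Cmax\pi(X)$ be any assembly map. Then there is an isomorphism of homology theories $K_\ast\cong\pi_\ast F^\%$ under which $\alpha_\ast=\beta_\ast$ for every path-connected space $X$.
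\end{theorem}

There is no finiteness assumption on $X$ or on its fundamental group. A general space is dealt with one path-component at a time.

The proof in \cite{M3} lifts $\beta_\ast$ to a natural map of spectra. To do so it develops Hilbert modules, $KK$-theory spectra and Kasparov products for $C^\ast$-categories. The equivariant version of the problem, which compares the Baum--Connes and Davis--L\"uck maps, has been treated by Hambleton and Pedersen \cite{HP} using controlled topology, by Kranz \cite{Kr} using the Meyer--Nest localisation of equivariant $KK$-theory, and by Bunke, Engel and Land \cite{BEL} using equivariant Paschke duality. Passing from the Baum--Connes map to the Mishchenko bundle is a further step, carried out for torsion-free groups by Land \cite{La}. We do not address the equivariant problem, and we need none of this machinery. In particular, we use no result of \cite{M3}, no $KK$-theory spectra and no products on $K$-theory spectra.

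Instead we introduce a coefficient algebra $B$. Given a map $f\colon Y\to X$ from a finite complex, both assembly maps become transformations
$$KK(C(Y),B)\to K_0(\Cmax\pi_1(X,x_0)\otimes B)$$
that are natural in $B$. By a theorem of Higson \cite{Hi}, each is determined by its value on the identity class of $C(Y)$. For the analytic map this value is the Mishchenko class. To compute the other value, we form a $C^\ast$-category whose objects are the maps $Y\to X$. The singular simplices of $X$ are objects of such categories, and they define the homotopy-theoretic assembly map. The map $f$ is also an object, and it represents the Mishchenko class. The comparison then comes down to the fact that restricting $f$ to a singular simplex $\sigma$ of $Y$ gives the singular simplex $f\sigma$ of $X$.

Several ingredients are borrowed. Building an assembly map from the unitaries given by paths goes back to Loday \cite{Lo}; see \cite{Ro,M4} for the $C^\ast$-algebraic setting. Coassembly is the familiar dual of the construction in \cite{WW}; see \cite{Ma}. That analytic $K$-homology is represented by the $K$-theory spectrum is classical \cite{KKS}, and we reprove it only because we need a particular isomorphism. Varying the coefficient algebra is also central to \cite{Kr}, and Mukherjee and Nikolaus \cite{MN} describe assembly in algebraic $K$-theory by means of a diagonal class.

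Section 2 lists the results we quote. Section 3 constructs the isomorphism of homology theories, and section 4 compares the two maps.

\section{Preliminaries}

Here we fix notation and state the general facts about $K$-theory and $KK$-theory on which the proof rests.

\subsection{$K$-theory of $C^\ast$-categories}

All $C^\ast$-algebras and $C^\ast$-categories are over a fixed field $\F$, either $\mathbb R$ or $\mathbb C$. Categories are small, and tensor products are spatial. We write $\cal K$ for the compact operators, $B^+$ for the unitisation of $B$, and $\Sigma^mB$ for $C_0({\mathbb R}^m)\otimes B$.

The $C^\ast$-category $\Cmax{\cal G}$ of a groupoid $\cal G$ is defined in \cite{M1}. It has the same objects as $\cal G$, it contains the morphisms of $\cal G$ as unitaries, and its endomorphism algebras are the maximal $C^\ast$-algebras of the isotropy groups. The construction is functorial and preserves equivalences.

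Spectra are taken to be sequential spectra of simplicial sets, and a stable equivalence is an isomorphism on stable homotopy groups. The realisation $|E_\bullet|$ of a simplicial spectrum therefore preserves degreewise stable equivalences. We smash a spectrum with a space by way of the singular complex, so that $Y_+\wedge E$ is the realisation of
$$[n]\mapsto\bigvee_{\sigma\colon\Delta^n\to Y}E.$$
Mapping spectra are derived, and $[Y,E]=\pi_0\Map(Y,E)$.

The functor $\K$ in theorem \ref{main} is constructed in \cite{M2}. We use only the following properties, so any other model that has them would do.

\begin{theorem}[\cite{M2}]\label{kth}
The functor $\K$, from possibly non-unital $C^\ast$-categories to spectra, satisfies the following.
\begin{itemize}
\item[(K1)] On $C^\ast$-algebras, $\pi_n\K$ is the usual functor $K_n$. For a unital $C^\ast$-category $\cal A$, the group $\pi_0\K({\cal A})$ is naturally the Grothendieck group of Murray--von Neumann classes of projections in the additive completion of $\cal A$.
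\item[(K2)] The inclusion ${\cal A}\to C[0,1]\otimes{\cal A}$ induces a stable equivalence.
\item[(K3)] A unitary equivalence of unital $C^\ast$-categories induces a stable equivalence.
\item[(K4)] A short exact sequence of $C^\ast$-categories induces a fibre sequence.\footnote{We say that a functor $T$ takes $0\to J\to E\to E/J\to0$ to a fibre sequence if $T(0)$ is contractible and the square with corners $T(J)$, $T(E)$, $T(0)$, $T(E/J)$ is a homotopy pullback.}\noproof
\end{itemize}
\end{theorem}

If $\Phi$ is a unitary equivalence, then $\Phi\otimes1_B$ induces a stable equivalence for every $C^\ast$-algebra $B$. To see this, apply (K3) to $\Phi$ and $\Phi\otimes1_{B^+}$, and then apply (K4) to the sequences obtained from the split extension $0\to B\to B^+\to\F\to0$.

We write $u\in\pi_0\K(\F)$ for the class of the projection $1$.

\subsection{$KK$-theory}

From now on the letters $B$ and $D$ denote separable $C^\ast$-algebras. The next result is the Yoneda lemma for $KK$-theory. It is proved in \cite{Hi} for complex algebras and in section 3 of \cite{BLR} for real ones.

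\begin{theorem}[Higson]\label{higson}
Let $H$ be a homotopy-invariant, stable, split exact functor from separable $C^\ast$-algebras to abelian groups. For each $h\in H(D)$ there is exactly one natural transformation
$$KK(D,-)\to H,\qquad \xi\mapsto\xi_\ast h,$$
that sends $1_D$ to $h$. The maps $\xi_\ast$ extend $H$ to a functor on the Kasparov category.
\noproof
\end{theorem}

Naturality here refers only to $\ast$-homomorphisms. By uniqueness, a natural transformation between two such functors commutes with every $\xi_\ast$.

For a finite pointed complex $Y$, let $\Cr(Y)$ be the algebra of continuous functions that vanish at the basepoint. Thus $\Cr(Y_+)=C(Y)$ and $\Cr(Z\wedge Y)=\Cr(Z)\otimes\Cr(Y)$. Bott periodicity provides a $KK$-equivalence between $\F$ and $\Sigma^8\F$, so we may put
$$\widetilde K_n(Y)=KK(\Cr(Y),\Sigma^m\F)\qquad\text{for any $m\geq0$ with $m\equiv n \bmod 8$.}$$
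These groups form a reduced homology theory, whose suspension isomorphism is $\xi\mapsto1_{\Cr(S^1)}\otimes\xi$; see \cite{Kas1}. We put $K_n(Y)=\widetilde K_n(Y_+)$.

For a $CW$-complex $X$, the group $K_n(X)$ is the direct limit over finite subcomplexes, which are cofinal among compact subspaces. The definition extends to all our spaces by homotopy invariance. Every element of $K_n(X)$ therefore has the form $f_\ast\xi$, where $f\colon Y\to X$ is a map from a finite complex.

\section{$K$-homology}

In this section we identify $K_\ast(X)$ with $\pi_\ast(X_+\wedge\K(\F))$. The isomorphism is given by a duality class, which we define by means of coassembly.

\subsection{Coassembly}

\begin{definition}
A functor $T$ from separable $C^\ast$-algebras to spectra is {\em homological} if each $\pi_nT$ is homotopy-invariant and stable, and $T$ takes semisplit extensions to fibre sequences.
\end{definition}

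Theorem \ref{higson} applies to each of the functors $\pi_nT$. For any $C^\ast$-algebra $A$, the functor $\K(A\otimes-)$ is homological by (K1) and (K4), since tensoring with $A$ preserves semisplit extensions. If $T$ is homological then so is $Y\wedge T$, for any pointed space $Y$.

Let $P$ be any contravariant functor from finite complexes and continuous maps to spectra. Put $\widehat P=|P(\Delta^\bullet)|$. There is an {\em evaluation map}
$$e\colon Y_+\wedge P(Y)\to\widehat P$$
which is $\sigma^\ast\colon P(Y)\to P(\Delta^n)$ on the summand indexed by $\sigma\colon\Delta^n\to Y$. It is natural in $P$, and its adjoint is natural in $Y$.

Now take $P(Y)=T(C(Y)\otimes B)$, where $T$ is homological. Every simplicial operator of $P(\Delta^\bullet)$ is a stable equivalence, and hence so is the inclusion $T(B)=P(\Delta^0)\to\widehat P$. The adjoint of $e$ thus gives a morphism $T(C(Y)\otimes B)\to\Map(Y_+,T(B))$ in the stable homotopy category. When $Y$ is pointed, we split off the summand belonging to the basepoint and obtain the {\em coassembly map}
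$$c_Y\colon T(\Cr(Y)\otimes B)\to\Map(Y,T(B)).$$
It is natural in $Y$, $B$ and $T$. The evaluation map for $Z\wedge P$ is $1_Z\wedge e$, so $c_Y$ also commutes with smashing with a space $Z$.

\begin{proposition}\label{coass}
Let $Y$ and $Z$ be finite pointed complexes.
\begin{itemize}
\item[(a)] The map $c_Y$ is a stable equivalence.
\item[(b)] The map $c_{Z\wedge Y}$ is the composite
$$T(\Cr(Z)\otimes\Cr(Y)\otimes B)\stackrel{c_Z}{\longrightarrow}\Map(Z,T(\Cr(Y)\otimes B))\stackrel{c_Y}{\longrightarrow}\Map(Z\wedge Y,T(B)).$$
\end{itemize}
\end{proposition}

\begin{proof}
The pointed maps are natural direct summands of the unpointed ones, so it is enough to treat the latter.

(a) The natural map $P(Y)\to\Map(Y_+,\widehat P)$ is a stable equivalence when $Y$ is empty or a disc. Suppose that $Y$ is obtained from $Y'$ by attaching a $k$-cell. The restriction maps $C(Y)\to C(Y')$ and $C(D^k)\to C(S^{k-1})$ have the same kernel, and radial extension makes both semisplit. Hence $P$ takes the pushout square defining $Y$ to a homotopy pullback. So does $\Map((-)_+,\widehat P)$, and the claim follows by induction on the dimension and the number of cells.

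(b) The composite is adjoint to the map
$$(Z\times Y)_+\wedge P(Z\times Y)\to|P(\Delta^\bullet\times\Delta^\bullet)|\simeq P(\pt)$$
which is $(\sigma\times\tau)^\ast$ on the summand indexed by $(\sigma,\tau)$. Restriction along the diagonals $\Delta^n\to\Delta^n\times\Delta^n$ is compatible with the equivalences from $P(\pt)$, and it turns this map into $e$.
\end{proof}

Taking $Y=S^m$ gives isomorphisms $\pi_nT(\Sigma^mB)\cong\pi_{n+m}T(B)$. By theorem \ref{higson}, the Bott class gives isomorphisms $\pi_nT(B)\cong\pi_nT(\Sigma^8B)$. Combining the two, we obtain
\begin{equation}\label{degree}
\pi_nT(\F)\cong\pi_0T(\Sigma^m\F)\qquad(m\geq0,\ m\equiv n\bmod8).
\end{equation}
These isomorphisms are natural in $T$, and the Bott class intertwines those for $m$ and $m+8$. When $T=\K(A\otimes-)$, they are our identification of $K_n(A)$ with $K_0(A\otimes\Sigma^m\F)$.\footnote{Any other natural identification differs from this one by a sign depending only on $n$. Indeed, $K_n$ is represented in the Kasparov category by some $\Sigma^k\F$, whose endomorphism ring is $\mathbb Z$.} They allow us to work in degree zero throughout.

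\subsection{Duality}

Let $Y$ be a finite pointed complex. We apply proposition \ref{coass} to the homological functor $Y\wedge\K(-)$.

\begin{definition}
The {\em duality class} is the unique element $\delta_Y\in\pi_0(Y\wedge\K(\Cr(Y)))$ such that
$$c_Y(\delta_Y)=1_Y\wedge u\in[Y,Y\wedge\K(\F)].$$
Using theorem \ref{higson}, we define
$$\theta\colon KK(\Cr(Y),B)\to\pi_0(Y\wedge\K(B)),\qquad\theta(\xi)=\xi_\ast\delta_Y.$$
\end{definition}

Taking $B=\Sigma^m\F$ and using (\ref{degree}), we get maps $\theta\colon\widetilde K_n(Y)\to\pi_n(Y\wedge\K(\F))$. They do not depend on $m$, because $\theta$ commutes with the Bott class.

\begin{proposition}\label{dual}
The maps $\theta$ determine an isomorphism of homology theories $K_\ast(X)\cong\pi_\ast(X_+\wedge\K(\F))$.
\end{proposition}

\begin{proof}
Let $g\colon Y\to Z$ be a map of finite pointed complexes, inducing $g^\sharp\colon\Cr(Z)\to\Cr(Y)$. The map $c_Y$ sends both of the elements
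$$(g\wedge1)_\ast\delta_Y,\ (g^\sharp)_\ast\delta_Z\in\pi_0(Z\wedge\K(\Cr(Y)))$$
to $g\wedge u$, so they are equal. Applying $\xi_\ast$ gives $(g\wedge1)_\ast\theta(\xi)=\theta(g_\ast\xi)$. Thus $\theta$ is natural in $Y$.

Next we claim that
$$c_{S^1}\theta(1_{\Cr(S^1)}\otimes\xi)=1_{S^1}\wedge\theta(\xi)\in[S^1,S^1\wedge Y\wedge\K(B)].$$
Both sides are natural in $B$, so by theorem \ref{higson} we may take $\xi=1_{\Cr(Y)}$. The claim then reads $c_{S^1}(\delta_{S^1\wedge Y})=1_{S^1}\wedge\delta_Y$. This holds because $c_Y$ sends both sides to $1_{S^1\wedge Y}\wedge u$, by proposition \ref{coass}(b). Now put $B=\Sigma^m\F$ and apply $c_{S^m}$. Using proposition \ref{coass}(b) once more, we see that $\theta$ commutes with suspension in degree $m\geq0$, and hence in all degrees by periodicity.

For $Y=S^0$ we have $\delta_Y=u$. By the uniqueness in theorem \ref{higson}, $\theta$ is then the standard isomorphism $KK(\F,B)\cong K_0(B)$. So $\theta$ is a map of reduced homology theories which is an isomorphism on $S^0$, and therefore on every finite complex. Both theories have compact supports, and the general case follows on taking direct limits.
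\end{proof}

\section{Assembly}

We now write down the homotopy-theoretic assembly map explicitly, and evaluate it on the duality class.

\subsection{Families of Objects}

Let $X$ be a space, $Y$ a finite complex, and $f,g\colon Y\to X$ continuous maps. For $y\in Y$, consider the Banach space $\Hom(f(y),g(y))$ of morphisms in $\Cmax\pi(X)$. A path $\gamma$ from $y$ to $y'$ defines an isometry
$$\Hom(f(y),g(y))\to\Hom(f(y'),g(y')),\qquad z\mapsto[g\gamma]\,z\,[f\gamma]^{-1},$$
which depends only on the homotopy class of $\gamma$. Since $Y$ is locally contractible, these spaces form a flat bundle over $Y$.

\begin{definition}
The category ${\cal C}(Y,X)$ has as objects the continuous maps $Y\to X$. The morphisms from $f$ to $g$ are the continuous sections of the above bundle, with pointwise operations and the supremum norm.
\end{definition}

This is a closed $\ast$-subcategory of the product $\prod_{y\in Y}\Cmax\pi(X)$ and contains the identities, so it is a unital $C^\ast$-category. It is strictly functorial: contravariantly in $Y$ by pulling back sections, and covariantly in $X$. The constant maps span a copy of $C(Y)\otimes\Cmax\pi(X)$, and ${\cal C}(\pt,X)=\Cmax\pi(X)$.

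Each object $f$ determines a $C^\ast$-functor
$$\iota_f\colon B\to{\cal C}(Y,X)\otimes B,\qquad b\mapsto1_f\otimes b.$$
For every map $\sigma\colon Y'\to Y$ we have
\begin{equation}\label{key}
\sigma^\ast\iota_f=\iota_{f\sigma}.
\end{equation}

Put $\widehat F(X;B)=|\K({\cal C}(\Delta^\bullet,X)\otimes B)|$. We consider two maps
$$X_+\wedge\K(B)\stackrel{a}{\longrightarrow}\widehat F(X;B)\stackrel{j}{\longleftarrow}\K(\Cmax\pi(X)\otimes B).$$
The map $j$ is the inclusion of simplicial degree zero. The map $a$ is $\K(\iota_\sigma)$ on the summand indexed by $\sigma\colon\Delta^n\to X$; it is simplicial by (\ref{key}). Both maps are natural in $X$ and $B$.

\begin{lemma}\label{model}
The map $j$ is a stable equivalence, and $a$ is an assembly map for the functor $\widehat F(-;\F)$.
\end{lemma}

\begin{proof}
Let $\gamma_y$ be the straight path from the vertex $v_0$ of $\Delta^n$ to the point $y$. For any $f\colon\Delta^n\to X$, the section $y\mapsto[f\gamma_y]$ is a unitary from the constant map at $f(v_0)$ to $f$. Hence the second of the functors
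$$\Cmax\pi(X)\to C(\Delta^n)\otimes\Cmax\pi(X)\to{\cal C}(\Delta^n,X)$$
is a unitary equivalence. By (K2) and the remark after theorem \ref{kth}, both functors induce stable equivalences after tensoring with $B$. It follows that all the simplicial operators of $\K({\cal C}(\Delta^\bullet,X)\otimes B)$ are stable equivalences, and so is $j$.

In particular, $\widehat F(-;\F)$ is homotopy-invariant. The functor $X\mapsto X_+\wedge\K(\F)$ is homotopy-invariant and strongly excisive, and $a=j$ when $X$ is a point.
\end{proof}

\subsection{The Analytic Assembly Map}

Let $X$ be path-connected, with basepoint $x_0$. Write $G=\pi_1(X,x_0)$ and $A=\Cmax G$, and let $f\colon Y\to X$ be a map from a finite complex.

The pairs $(y,\gamma)$, where $y\in Y$ and $\gamma$ is a morphism from $f(y)$ to $x_0$ in $\pi(X)$, form a covering space $\widetilde Y$ of $Y$. The group $G$ acts on it by composition.

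\begin{definition}
The {\em Mishchenko module} ${\cal L}_f$ is the Hilbert $A\otimes C(Y)$-module of continuous maps $\phi\colon\widetilde Y\to A$ such that $\phi(y,g\gamma)=g\phi(y,\gamma)$ for all $g\in G$. The action is by right multiplication, and the inner product is $\langle\phi,\phi'\rangle=\phi^\ast\phi'$.
\end{definition}

This module is finitely generated and projective, as the next proof shows. The Kasparov product with its class gives the slant product
$$\beta_f\colon KK(C(Y),B)\to K_0(A\otimes B),\qquad\beta_f(\xi)=[{\cal L}_f]\otimes_{A\otimes C(Y)}(1_A\otimes\xi).$$
The {\em analytic assembly map} $\beta_\ast\colon K_n(X)\to K_n(A)$ is given by $\beta_\ast(f_\ast\xi)=\beta_f(\xi)$, where $B=\Sigma^m\F$. We need just two features of $\beta_f$: it is natural in $B$, and $\beta_f(1_{C(Y)})=[{\cal L}_f]$.

We also write $x_0$ for the constant map $Y\to X$ with value $x_0$. Let $i\colon A\otimes C(Y)\to{\cal C}(Y,X)$ be the inclusion of its endomorphism algebra.

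\begin{lemma}\label{mish}
We have $i_\ast[{\cal L}_f]=[1_f]$ in $\pi_0\K\,{\cal C}(Y,X)$.
\end{lemma}

\begin{proof}
The formula $\phi(y,\gamma)=\gamma s(y)$ identifies the morphisms $s\in\Hom(x_0,f)$ with the elements $\phi\in{\cal L}_f$, and preserves the module structure and inner product.

Cover $Y$ by contractible open sets $U_1,\ldots,U_r$. Over $U_k$, parallel transport of a path from $x_0$ to a point of $f(U_k)$ gives a continuous family of unitaries $w_k(y)\colon x_0\to f(y)$. Choose continuous real functions $\rho_k$, supported in $U_k$, with $\sum\rho_k^2=1$. Then the row
$$v=(\rho_1w_1,\ldots,\rho_rw_r)\colon x_0\oplus\cdots\oplus x_0\to f$$
satisfies $vv^\ast=1_f$. So $p=v^\ast v$ is a projection in $M_r(A\otimes C(Y))$, and $s\mapsto v^\ast s$ is an isomorphism from $\Hom(x_0,f)$ onto $p(A\otimes C(Y))^r$. By (K1),
$$i_\ast[{\cal L}_f]=[v^\ast v]=[vv^\ast]=[1_f].$$
\end{proof}

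The inclusion $A\to\Cmax\pi(X)$ is a unitary equivalence, so $j$ restricts to a stable equivalence $j_0\colon\K(A\otimes B)\to\widehat F(X;B)$. In particular, $\widehat F(X;-)$ is homological. In the stable homotopy category, put
$$\mu=j_0^{-1}a\colon X_+\wedge\K(B)\to\K(A\otimes B).$$
Both $a$ and $j_0$ are natural transformations of homological functors of $B$. Hence $\mu$ commutes with coassembly and with the isomorphisms (\ref{degree}).

Let $f_\ast$ denote the map on homotopy groups induced by $f\wedge1\colon Y_+\wedge\K(B)\to X_+\wedge\K(B)$. We abbreviate $\delta_{Y_+}$ to $\delta$, and $c_{Y_+}$ to $c$.

\begin{lemma}\label{heart}
We have $\mu_\ast f_\ast\delta=[{\cal L}_f]$ in $K_0(A\otimes C(Y))$.
\end{lemma}

\begin{proof}
By proposition \ref{coass}(a), it suffices to show that the two classes have the same image under $c$ in $[Y_+,\K(A)]$. Naturality of $c$ and the definition of $\delta$ give
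$$j_0\circ c(\mu_\ast f_\ast\delta)=a\circ(f\wedge u).$$

For the other class, consider the functors $P(Y)=\K(A\otimes C(Y))$ and $Q(Y)=\K\,{\cal C}(Y,X)$, and the natural map $P\to Q$ induced by $i$. We have $\widehat Q=\widehat F(X;\F)$, and the composite $P(\pt)\to\widehat P\to\widehat Q$ is $j_0$. Let $e$ be the evaluation map of $Q$. Naturality of evaluation and lemma \ref{mish} give
$$j_0\circ c[{\cal L}_f]=e\circ(1\wedge i_\ast[{\cal L}_f])=e\circ(1\wedge[1_f])=e\circ(1\wedge\K(\iota_f))\circ(1\wedge u).$$
On the summand of $Y_+\wedge\K(\F)$ indexed by $\sigma$, the map $e\circ(1\wedge\K(\iota_f))$ is induced by $\sigma^\ast\iota_f=\iota_{f\sigma}$. So this map is exactly $a\circ(f\wedge1)$, and therefore
$$j_0\circ c[{\cal L}_f]=a\circ(f\wedge u).$$
Since $j_0$ is a stable equivalence, the two images agree.
\end{proof}

\begin{theorem}\label{coeff}
For every separable $C^\ast$-algebra $B$ and every $\xi\in KK(C(Y),B)$,
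$$\mu_\ast f_\ast\theta(\xi)=\beta_f(\xi).$$
\end{theorem}

\begin{proof}
Both sides are natural transformations $KK(C(Y),-)\to K_0(A\otimes-)$. They agree on $1_{C(Y)}$ by lemma \ref{heart}, so they are equal by theorem \ref{higson}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Take $B=\Sigma^m\F$ in theorem \ref{coeff}. By (\ref{degree}) and the naturality of $\theta$, we have $\mu_\ast\theta(f_\ast\xi)=\beta_\ast(f_\ast\xi)$ for all $\xi\in K_n(Y)$ and all integers $n$. Every element of $K_n(X)$ has the form $f_\ast\xi$, so $\mu_\ast\theta=\beta_\ast$.

Now let $\alpha\colon F^\%\to F$ be any assembly map. By lemma \ref{model}, both $j\alpha$ and $a$ are assembly maps for $\widehat F(-;\F)$. Theorem \ref{ww} provides a chain of natural stable equivalences between $F^\%(X)$ and $X_+\wedge\K(\F)$ over $\widehat F(X;\F)$. This gives an isomorphism of homology theories that carries $\alpha_\ast$ to $j_\ast^{-1}a_\ast$, which is $\mu_\ast$ when $X$ is path-connected. Composing it with the isomorphism $\theta$ of proposition \ref{dual} completes the proof.
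\end{proof}

Combining theorems \ref{ww} and \ref{main}, we recover the characterisation at the level of spectra with which \cite{M3} concludes.

\begin{corollary}
The analytic assembly map is induced by a natural map of spectra from a homotopy-invariant, strongly excisive functor to $\K\,\Cmax\pi(X)$. Every natural map from such a functor to $\K\,\Cmax\pi(X)$ that is a stable equivalence on the one-point space is joined to this one by a chain of natural stable equivalences over $\K\,\Cmax\pi(X)$.
\noproof
\end{corollary}

Since $\beta_\ast$ is an isomorphism for a point, the corollary applies in particular to every natural lift of $\beta_\ast$ to spectra with such a source. Up to equivalence there is only one lift, and it is the map $j^{-1}a$ built from the singular simplices of $X$.

\end{document}
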